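\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\C}{\mathfrak C}
\newcommand{\ab}{\pi_{\mathrm{ab}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Spread and Nielsen equivalence in Thompson's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Thompson's groups $T$ and $V$, as well as all finitely generated simple vigorous groups, have infinite uniform spread. That is, for every $k$ there is a conjugacy class in which any $k$ non-trivial elements have a common co-generator. This answers a question of Bleak, Donoven, Harper and Hyde. The proof for $T$ uses a criterion from Golan's solution of the generation problem in Thompson's group $F$. We also show that the analogue of Wiegold's conjecture fails for these simple groups in every rank, while for $n\ge3$ all generating $n$-tuples of $F$ are Nielsen equivalent.
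\end{abstract}

\tableofcontents

\section{Introduction}

Recall that Thompson's group $T$ consists of the orientation preserving piecewise-linear homeomorphisms of the circle $\mathbb R/\mathbb Z$ which preserve the set of dyadic points, have finitely many breakpoints, all of them dyadic, and have slopes in $2^{\mathbb Z}$. The stabilizer of $0$ in $T$ is Thompson's group $F$, and Thompson's group $V$ is the group of prefix-exchange homeomorphisms of the Cantor set $\C$. The groups $T$ and $V$ are finitely presented and simple \cite{CFP}. The group $V$ is the basic example of a finitely generated simple \emph{vigorous} group (see Section \ref{ss:vig}). This class, introduced in \cite{BEH}, also contains the groups $V_n'$, the Brin--Thompson groups $nV$ and the finitely generated twisted Brin--Thompson groups.

The \emph{spread} of a group $G$ is the supremum of the integers $k$ such that for any non-trivial $\alpha_1,\dots,\alpha_k\in G$ there is $\beta\in G$ with $\la\alpha_i,\beta\ra=G$ for all $i$. If $\beta$ has to be taken from a conjugacy class depending only on $k$, one gets the \emph{uniform spread} $u(G)$. Non-abelian finite simple groups have positive spread \cite{GK}, and in fact uniform spread at least $2$ \cite{BGK}; see \cite{H} for a survey. Donoven and Harper \cite{DH} proved that $V$ has positive spread, and Bleak, Harper and Skipper \cite{BHS} did the same for $T$. Modified versions of spread for $F$ are studied in \cite{G3}. Recently, Bleak, Donoven, Harper and Hyde proved that $u(G)\ge1$ for every finitely generated simple vigorous group $G$, and asked whether $u(G)=\infty$ \cite[Question 13]{BDHH}. They settled one special case, by finding a common co-generator for two specific transpositions in $V$ \cite[Theorem 14]{BDHH}. As far as we know, it was open whether $T$ or $V$ has spread at least $2$.

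In this paper we answer the question affirmatively.

\begin{Theorem}\label{thm:spread}
Let $G$ be Thompson's group $T$ or a finitely generated simple vigorous group. For every $k\ge1$ there is an element $\sigma\in G$ with the following property. For any non-trivial $\alpha_1,\dots,\alpha_k\in G$ there is a conjugate $\beta$ of $\sigma$ such that $\la\alpha_i,\beta\ra=G$ for all $i$. In particular, $u(T)=u(V)=\infty$.
\end{Theorem}

For $T$, one step of the proof (Lemma \ref{lem:two}) takes an idea from Golan's solution of the generation problem in $F$ \cite{G1}, namely that one may recognize a subgroup $H$ from its \emph{closure}, the group of all piecewise-$H$ functions. Another step resembles the concluding step of the proof of \cite[Theorem 1.3]{G1}: if two elements act on an interval as generators of a copy of $F$ and commute elsewhere, then their commutators generate the derived subgroup of that copy. We apply a similar argument to a power of $\beta$ and its conjugate by $\alpha_i$. The new difficulty is that $k$ arbitrary elements must be served at once, so the two supports may overlap in several places. In Section \ref{sec:loc} we show that this is harmless if all the overlaps are of one controlled kind. In Section \ref{sec:spread} we arrange this by placing the support near generic points.

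Next we turn to Nielsen equivalence. Generating $n$-tuples of $G$ correspond to epimorphisms from the free group $\Phi_n$ onto $G$. Two tuples are \emph{Nielsen equivalent} if the epimorphisms differ by an automorphism of $\Phi_n$. The equivalence classes are the connected components of the extended product replacement graph. A generating tuple is \emph{redundant} if one of its entries can be omitted. Wiegold's conjecture predicts that for $n\ge3$ the generating $n$-tuples of a finite simple group form one class, up to automorphisms of the group; see \cite{L}. Gilman \cite{Gi} and Evans \cite{E} proved that the redundant ones do. Their argument and Theorem \ref{thm:spread} give the following.

\begin{Corollary}\label{cor:red}
Let $G$ be as in Theorem \ref{thm:spread}. For $n\ge3$, all redundant generating $n$-tuples of $G$ are Nielsen equivalent.
\end{Corollary}

The other half of Wiegold's conjecture fails for these groups.

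\begin{Theorem}\label{thm:girth}
Let $G$ be as in Theorem \ref{thm:spread}, let $n\ge2$ and let $\ell\ge1$. There is a generating $n$-tuple of $G$ such that no tuple Nielsen equivalent to it satisfies a non-trivial relation of length at most $\ell$. Consequently, even up to automorphisms of $G$, there are infinitely many Nielsen classes of generating $n$-tuples which contain no redundant tuple.
\end{Theorem}

The construction, given in Section \ref{sec:girth}, is modelled on Minsky's primitive stable representations with dense image in $\mathrm{PSL}_2(\mathbb C)$ \cite{M} (see \cite{CV} for other Lie groups). Here the image has to be the whole group.

In Section \ref{sec:F} we use the closure to show that $F$ behaves in the opposite way.

\begin{Theorem}\label{thm:F}
For every $n\ge3$, all generating $n$-tuples of Thompson's group $F$ are Nielsen equivalent. The generating pairs of $F$ form infinitely many Nielsen classes.
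\end{Theorem}

We end with some open problems in Section \ref{sec:open}.

\section{Preliminaries}\label{sec:pre}

Functions are composed from right to left. The derived subgroup of $K$ is denoted by $K'$. If $G$ acts on $X$ and $U\subseteq X$, then $G_U$ is the subgroup of elements \emph{supported in} $U$, i.e., fixing every point outside $U$.

\subsection{The closure of subgroups of $F$}

We view $F$ as acting on $[0,1]$ and use the following facts from \cite{CFP}. The group $F$ is generated by two elements $x_0,x_1$, where $x_0(t)=2t$ on $[0,\frac14]$ and $x_0$ has no fixed point in $(0,1)$. The map $\ab(f)=(\log_2f'(0^+),\log_2f'(1^-))$ is a homomorphism onto $\mathbb Z^2$ with kernel $F'$. The group $F'$ is simple and lies in every non-trivial normal subgroup of $F$. If $I$ is a closed interval with dyadic endpoints, then $F_I$ is a copy of $F$, and $F_I'$ consists of those elements of $F_I$ which are the identity near the endpoints of $I$. The same holds for $T_I$ when $I$ is a proper closed arc with dyadic endpoints. Intervals and arcs will have dyadic endpoints unless stated otherwise.

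The \emph{closure} $\Cl(H)$ of a subgroup $H\le F$ is the group of all $f\in F$ for which $[0,1]$ can be cut into finitely many intervals, on each of which $f$ agrees with an element of $H$. By \cite[Theorem 1.1]{G1}, this is the group accepted by the Stallings $2$-core of $H$. If an element of $\Cl(H)$ is a product of elements supported in intervals with disjoint interiors, then each factor belongs to $\Cl(H)$.

\begin{Theorem}[Golan]\label{thm:golan}
Let $H\le F$ be such that $F'\le\Cl(H)$.
\begin{enumerate}
\item[(1)] \cite[Theorem 1.3]{G1} If some $h\in H$ fixes a dyadic point $\xi\in(0,1)$ with $h'(\xi^-)=1$ and $h'(\xi^+)=2$, then $F'\le H$.
\item[(2)] \cite[Theorem 1.3]{G2} If $HF'=F$, then $H=F$.
\end{enumerate}
\end{Theorem}

The next lemma is well known.

\begin{Lemma}\label{lem:glue}
\begin{enumerate}
\item[(1)] If $a<b<c<d$ are dyadic, then $\la F_{[a,c]},F_{[b,d]}\ra=F_{[a,d]}$.
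\item[(2)] If $H\le T$ contains $T_I'$ for a family of closed arcs $I$ whose interiors cover the circle, then $H=T$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The group $K$ on the left is transitive on the dyadic points of $(a,d)$. Let $f\in F_{[a,d]}$ and let $\xi\in(b,c)$ be dyadic. Then $gf$ fixes $\xi$ for some $g\in K$, so $gf\in F_{[a,\xi]}F_{[\xi,d]}\subseteq K$.

(2) The group $H$ contains $T_J$ for every sufficiently short arc $J$. Hence it is transitive on the dyadic points, and by (1) it contains the stabilizer of $0$.
\end{proof}

Let $\eps\le\frac14$ be a power of $2$. Put $J_1=J_2=[\frac\eps2,\eps]$ and $J_3=J_4=[\frac{3\eps}8,\frac{3\eps}4]$. Choose generators $f_1,f_2$ of $F_{J_1}$ and $f_3,f_4$ of $F_{J_3}$, so that $f_4$ has slope $2$ at the left end of $J_4$. Let $d_i$ be the element supported in $2^{-3i}J_i$ and given there by $t\mapsto2^{-3i}f_i(2^{3i}t)$. Define
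$$d_\eps=d_1d_2d_3d_4.$$
This element belongs to $F'$ and is supported in $[0,\frac\eps8]$.

\begin{Lemma}\label{lem:d}
Let $H\le F$ have no fixed point in $(0,1)$. Assume that $d_\eps\in\Cl(H)$ and that some $a\in H$ satisfies $a(t)=2t$ on $[0,\eps]$. Then $F'\le\Cl(H)$.
\end{Lemma}

\begin{proof}
The closure contains each $d_i$, and hence each $f_i=a^{3i}d_ia^{-3i}$. Conjugating by powers of $a$, we see that it contains $F_J$ for $J=2^{-j}J_1$ and $J=2^{-j}J_3$, for all $j\ge0$. By Lemma \ref{lem:glue}(1), it contains $F_{[\delta,\eps]}$ for every dyadic $\delta\in(0,\eps)$. As $H$ has no fixed point, every element of $F'$ is conjugate by an element of $H$ into one of these groups.
\end{proof}

\subsection{Vigorous groups}\label{ss:vig}

A group $G$ of homeomorphisms of $\C$ is \emph{vigorous} if for every clopen set $A$ and all non-empty proper clopen subsets $B,C$ of $A$ there is $g\in G_A$ with $gB\subseteq C$. Parts (1)--(5) below are due to Bleak, Elliott and Hyde \cite{BEH} and are collected in \cite[Sections 2.1 and 2.2]{BDHH}. Part (6) is a case of \cite[Theorem 1]{BDHH}.

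\begin{Proposition}\label{prop:vig}
Let $G$ be a finitely generated simple vigorous group. Below, $U$ and $W$ are non-empty proper clopen sets.
\begin{enumerate}
\item[(1)] $G_U$ is a finitely generated simple vigorous group of homeomorphisms of $U$.
\item[(2)] If $U\cap W\ne\emptyset$, then $\la G_U,G_W\ra=G_{U\cup W}$.
\item[(3)] The $G$-orbits $[U]$ form an abelian group. It has an element $[\C]$ such that $m\ge2$ given orbits are those of the parts of some clopen partition of $\C$ if and only if their sum is $[\C]$.
\item[(4)] If $U_0,\dots,U_m$ and $g_0U_0,\dots,g_mU_m$ are clopen partitions of $\C$ with $g_i\in G$, then some $g\in G$ agrees with $g_i$ on $U_i$ for all $i\ge1$.
\item[(5)] Let $m$ be odd and let the sets $g_iU$, where $g_i\in G$ and $i\in\mathbb Z/m$, be pairwise disjoint. The homeomorphism which agrees with $g_{i+1}g_i^{-1}$ on each $g_iU$, and is the identity elsewhere, belongs to $G$.
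\item[(6)] $G$ is generated by an element of order $2$ and an element of order $3$.
\end{enumerate}
\end{Proposition}

\begin{Lemma}\label{lem:ext}
Let $G$ be as above and let $g_1,\dots,g_m\in G$. Assume that the non-empty clopen sets $U_1,\dots,U_m$ are pairwise disjoint and do not cover $\C$, and that the same is true of $g_1U_1,\dots,g_mU_m$. Then some $g\in G$ agrees with $g_i$ on $U_i$ for all $i$.
\end{Lemma}

\begin{proof}
By Proposition \ref{prop:vig}(3), the complements of the two unions lie in the same orbit. Now apply Proposition \ref{prop:vig}(4).
\end{proof}

\subsection{Regions}

Until the end of Section \ref{sec:girth}, $G$ is either $T$ or a finitely generated simple vigorous group, and $X$ is the circle or $\C$, respectively. A \emph{region} is a proper closed arc in the first case and a non-empty proper clopen set in the second. For every region $A$, the group $G_A$ is $2$-generated, and $G_A'$ is a non-abelian simple group contained in every non-trivial normal subgroup of $G_A$.

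\begin{Lemma}\label{lem:two}
For every region $A$ there are $y,s\in G_A$ such that $G_A'\le\la y,sys^{-1}\ra$. If $G$ is vigorous, one can take $y$ of order $3$.
\end{Lemma}

\begin{proof}
If $G$ is vigorous, let $s$ and $y$ be generators of $G_A$ of orders $2$ and $3$. Both normalize $\la y,sys^{-1}\ra$, so this subgroup is $G_A$.

If $G=T$, identify $G_A$ with $F$ and take $y=x_0$ and $s=d_\eps$ with $\eps=\frac14$. The group $H=\la y,sys^{-1}\ra$ contains $h=s\cdot ys^{-1}y^{-1}$. This is the product of the elements $d_i$ and $yd_i^{-1}y^{-1}$, which are supported in the eight intervals $2^{-3i}J_i$ and $2^{1-3i}J_i$. These intervals have disjoint interiors, so $d_\eps\in\Cl(H)$. By Lemma \ref{lem:d}, $F'\le\Cl(H)$. At the left end of $2^{-12}J_4$ the one-sided slopes of $h$ are $1$ and $2$. Thus $F'\le H$ by Theorem \ref{thm:golan}(1).
\end{proof}

\section{Isolating a single block}\label{sec:loc}

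\begin{Definition}\label{def:blocks}
An element $\sigma\in G$ has \emph{blocks} $A_0,\dots,A_{p-1}$ if the following hold.
\begin{enumerate}
\item[(1)] The sets $A_j=\sigma^jA_0$ are pairwise disjoint regions and $\sigma^pA_0=A_0$.
\item[(2)] Some power $\gamma$ of $\sigma$ is supported in $\bigcup_jA_j$ and agrees on $A_0$ with $y$, where $y,s\in G_{A_0}$ are fixed elements as in Lemma \ref{lem:two}.
\end{enumerate}
An element $\alpha\in G$ is \emph{adapted} to $\sigma$ if each block $A_j$ satisfies one of the following conditions, and at least one block satisfies (c).
\begin{enumerate}
\item[(a)] $\alpha$ fixes $A_j$ pointwise.
\item[(b)] $\alpha A_j$ is disjoint from all the blocks.
\item[(c)] $\alpha$ agrees on $A_j$ with $\sigma^ls^{\pm1}\sigma^{-j}$ for some $l$ with $0\le l<p/2$.
\end{enumerate}
\end{Definition}

The first half of the next proof resembles the commutator argument of \cite{G1}. The second half uses a shift for which only one overlap survives, a device that appears in \cite{BEH}.

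\begin{Lemma}\label{lem:loc}
If $\alpha$ is adapted to $\sigma$, then $\la\alpha,\sigma\ra$ contains $G_{A_j}'$ for every $j$.
\end{Lemma}

\begin{proof}
Let $K=\la\gamma,\alpha\gamma\alpha^{-1}\ra$, and let $\Lambda$ be the non-empty set of indices $l$ arising in (c). Any two of the sets $A_j$ and $\alpha A_j$ are equal or disjoint. The group $K$ preserves each of them and fixes every point outside their union. On each of these sets, other than the $A_l$ with $l\in\Lambda$, either the two generators of $K$ agree or one of them is trivial. Hence $K'$ is supported in $\bigcup_{l\in\Lambda}A_l$.

For $l\in\Lambda$, the restriction of $K$ to $A_l$ is $\sigma^l\la y,s^{\pm1}ys^{\mp1}\ra\sigma^{-l}$. For either sign this group contains $G_{A_l}'$. Since $G_{A_l}'$ is perfect, it is also contained in the restriction of $K'$ to $A_l$.

Let $l_0=\min\Lambda$, $l_1=\max\Lambda$ and $m=l_1-l_0$. The group $M=\sigma^mK'\sigma^{-m}$ preserves every block and is supported in the blocks $A_{l+m}$ with $l\in\Lambda$. As $l_1\le l+m\le2l_1<p$, the only block on which both $K'$ and $M$ can act non-trivially is $A_{l_1}$. Therefore $[K',M]$ is supported in $A_{l_1}$. The restrictions of $K'$ and $M$ to $A_{l_1}$ both contain the perfect group $G_{A_{l_1}}'$, so $[K',M]$ contains it. It remains to conjugate by powers of $\sigma$.
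\end{proof}

\section{The uniform spread of $T$ and of vigorous groups}\label{sec:spread}

In this section we prove Theorem \ref{thm:spread}. We fix an element $\sigma$ depending only on $k$. Given $\alpha_1,\dots,\alpha_k$, we then find $\varphi\in G$ such that $\la\varphi^{-1}\alpha_i\varphi,\sigma\ra=G$ for all $i$. The required conjugate is $\beta=\varphi\sigma\varphi^{-1}$.

\subsection{Generic points}\label{ss:gen}

Let $\alpha_1,\dots,\alpha_k\in G$ be non-trivial and let $\Gamma=\la\alpha_1,\dots,\alpha_k\ra$. Call a point \emph{generic} if every element of $\Gamma$ which fixes it also fixes a neighborhood of it pointwise. The set of generic points is $\Gamma$-invariant. Its complement is the union of the boundaries of the fixed point sets of countably many elements, and so it is meagre. Orbits of $\Gamma$ are countable. By Baire's theorem, every non-empty open set therefore contains generic points outside any given finite set of orbits.

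For each $i$, choose a generic point $u_i$ moved by $\alpha_i$ and put $u_i'=\alpha_iu_i$. We also choose finitely many further generic points, called \emph{single} points, which are specified below. The points $u_i$ and the single points are taken from pairwise distinct $\Gamma$-orbits. The points $u_i$, $u_i'$ and the single points are the \emph{marked} points.

\begin{Lemma}\label{lem:nbhd}
The marked points $z$ have arbitrarily small, pairwise disjoint neighborhoods $N(z)$ which are regions, satisfy $N(u_j')=\alpha_jN(u_j)$ for all $j$, and are such that for every $i$ and every marked point $z$ one of the following holds.
\begin{enumerate}
\item[(a)] $\alpha_i$ fixes $N(z)$ pointwise.
\item[(b)] $\alpha_iN(z)$ is disjoint from all the chosen neighborhoods.
\item[(c)] For some $j$, either $z=u_j$ and $\alpha_i=\alpha_j$ on $N(z)$, or $z=u_j'$ and $\alpha_i=\alpha_j^{-1}$ on $N(z)$.
\end{enumerate}
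\end{Lemma}

\begin{proof}
If $\alpha_iz$ is not marked, then (b) holds for all sufficiently small neighborhoods. If it is marked, then by the choice of the orbits either $\alpha_iz=z$ or $\{z,\alpha_iz\}=\{u_j,u_j'\}$ for some $j$. So $z$ is fixed by $\alpha_i$, by $\alpha_j^{-1}\alpha_i$ or by $\alpha_j\alpha_i$, according to the case. As $z$ is generic, (a) or (c) holds near $z$.
\end{proof}

Note that if $z$ is a single point moved by $\alpha_i$, then (b) holds.

Let $\sigma$ have blocks $A_0,\dots,A_{p-1}$. We say that $\varphi\in G$ is \emph{good} if it maps each block into some $N(z)$ and the following holds for every $i$. Exactly one block $A_j$ is mapped into $N(u_i)$, exactly one block $A_l$ is mapped into $N(u_i')$, both $j$ and $l$ are less than $p/2$, and
\begin{equation}\label{eq:twist}
\varphi=\alpha_i\varphi\,\sigma^js^{-1}\sigma^{-l}\quad\text{on }A_l.
\end{equation}
Equation \eqref{eq:twist} defines $\varphi$ on $A_l$ in terms of its restriction to $A_j$. It says that $\varphi^{-1}\alpha_i\varphi$ agrees with $\sigma^ls\sigma^{-j}$ on $A_j$. Equivalently, $\varphi^{-1}\alpha_i^{-1}\varphi$ agrees with $\sigma^js^{-1}\sigma^{-l}$ on $A_l$. Hence the three cases of Lemma \ref{lem:nbhd} yield the three cases of Definition \ref{def:blocks}, and every $\varphi^{-1}\alpha_i\varphi$ is adapted to $\sigma$. By Lemma \ref{lem:loc} we get the following.

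\begin{Corollary}\label{cor:good}
If $\varphi$ is good, then $\la\varphi^{-1}\alpha_i\varphi,\sigma\ra$ contains $G_{A_j}'$ for all $i$ and $j$.
\end{Corollary}

\subsection{Vigorous groups}

\begin{proof}[Proof of Theorem \ref{thm:spread} for vigorous $G$]
Let $p=4k+1$ and $r=6p+1$. Since $p\cdot(-6[\C])+r\cdot[\C]=[\C]$, there is a clopen partition
$$\C=A_0\sqcup\dots\sqcup A_{p-1}\sqcup B_0\sqcup\dots\sqcup B_{r-1}$$
in which all the $A_j$ lie in one orbit and all the $B_j$ lie in one orbit. Let $W=\bigcup_jB_j$. By Proposition \ref{prop:vig}(5), there is an element $a\in G$ of order $p$ which permutes the $A_j$ cyclically and fixes $W$ pointwise. Similarly, there is $b\in G_W$ of order $r$ which permutes the $B_j$ cyclically. Let $y,s\in G_{A_0}$ be as in Lemma \ref{lem:two}, with $y$ of order $3$, and put $\sigma=ayb$. The element $\sigma^{pr}$ is trivial on $W$ and agrees with $y^r=y$ on $A_0$. Thus $\sigma$ has blocks $A_0,\dots,A_{p-1}$.

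Now let $\alpha_1,\dots,\alpha_k$ be given. Take single points $z_1,\dots,z_k$ such that $\alpha_i$ moves $z_i$. The points $\alpha_iz_i$ are distinct, so we may assume that the sets $\alpha_iN(z_i)$ are pairwise disjoint. They are also disjoint from all the sets $N(z)$. Using the vigor of $G$, we prescribe $\varphi$ on each of the following sets to be the restriction of an element of $G$, in such a way that the images are pairwise disjoint.
\begin{enumerate}
\item[(1)] For $1\le i\le k$, the block $A_{2i-2}$ is mapped into $N(u_i)$, and $A_{2i-1}$ is mapped into $N(u_i')$ according to \eqref{eq:twist}.
\item[(2)] The other $2k+1$ blocks are mapped into the sets $N(z_i)$. Each $N(z_i)$ receives at least one block, which we call $A_{j(i)}$, and is not covered by the images.
\item[(3)] For $1\le i\le k$, the sets $B_{2i-2}$ and $B_{2i-1}$ are mapped into $\alpha_i\varphi A_{j(i)}$.
\end{enumerate}
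Neither these sets nor their images cover $\C$. By Lemma \ref{lem:ext}, such an element $\varphi\in G$ exists, and it is good.

Fix $i$, and let $\alpha=\varphi^{-1}\alpha_i\varphi$ and $H=\la\alpha,\sigma\ra$. By Corollary \ref{cor:good}, $H$ contains $G_{A_j}=G_{A_j}'$ for all $j$. Since $\alpha A_{j(i)}\supseteq B_{2i-2}\cup B_{2i-1}$, it contains $G_{B_{2i-2}\cup B_{2i-1}}$. Conjugating by powers of $\sigma$ and applying Proposition \ref{prop:vig}(2), we get $G_W\le H$.

Let $N=\varphi^{-1}N(z_i)$. The set $\alpha N$ misses all the blocks, so $\alpha N\subseteq W$ and hence $G_N\le H$. The set $N$ contains $A_{j(i)}$, and it meets $W$ because it is not covered by blocks. Therefore $G_{W\cup A_{j(i)}}\le H$. Conjugating by powers of $\sigma$, we get $G_{W\cup A_j}\le H$ for all $j$. By Proposition \ref{prop:vig}(2), $H=G$.
\end{proof}

\subsection{Thompson's group $T$}

\begin{proof}[Proof of Theorem \ref{thm:spread} for $G=T$]
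Let $p=14k$. Cut the circle into closed arcs $A_0,B_0,\dots,A_{p-1},B_{p-1}$, in this cyclic order. Let $\rho\in T$ be an element of order $p$ with $\rho A_j=A_{j+1}$ and $\rho B_j=B_{j+1}$, where indices are taken modulo $p$. Let $y,s\in T_{A_0}$ be as in Lemma \ref{lem:two} and put $\sigma=\rho y$. Then $\sigma^p$ is trivial on every $B_j$ and agrees with $y$ on $A_0$, so $\sigma$ has blocks $A_0,\dots,A_{p-1}$. Fix a closed arc $J$ in the interior of $B_0$.

Now let $\alpha_1,\dots,\alpha_k$ be given. For each $i$, take two single points $z_i,w_i$ moved by $\alpha_i$. The $2k$ distinct points $\alpha_iz_i,\alpha_iw_i$ cut the circle into $2k$ open arcs, whose endpoints need not be dyadic. In each of these we take one more single point, called a \emph{separator}. We choose pairwise disjoint closed arcs as follows: one in each $N(u_i)$, together with its image under $\alpha_i$; two in each $N(z_i)$; one in each $N(w_i)$; and one in the neighborhood of each separator. This gives $7k$ arcs. We add $7k$ consecutive arcs in the neighborhood of one of the separators. Enumerate all these arcs as $C_0,\dots,C_{p-1}$ in cyclic order, with the added ones last.

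Let $D_j$ be the closed arc between $C_j$ and $C_{j+1}$. Each of the $2k$ arcs $\alpha_iN(z_i)$ and $\alpha_iN(w_i)$ lies in the interior of some $D_j$. Because of the separators, no $D_j$ contains two of them. Hence there is $\varphi\in T$ with the following properties.
\begin{enumerate}
\item[(1)] $\varphi A_j=C_j$ and $\varphi B_j=D_j$ for all $j$, and \eqref{eq:twist} holds for all $i$.
\item[(2)] If $\alpha_iN(z_i)\subseteq D_j$, then $\varphi\sigma^jJ\supseteq\alpha_iN(z_i)$.
\item[(3)] If $\alpha_iN(w_i)\subseteq D_j$, then $\varphi\sigma^jJ$ lies in the interior of $\alpha_iC$, where $C$ is the arc chosen in $N(w_i)$.
\end{enumerate}
The arcs in $N(u_i)$ and $N(u_i')$ have indices less than $7k=p/2$, so $\varphi$ is good.

Fix $i$, and let $\alpha=\varphi^{-1}\alpha_i\varphi$ and $H=\la\alpha,\sigma\ra$. By Corollary \ref{cor:good}, $H$ contains $T_{A_j}'$ for all $j$. By (3), the image of some block under $\alpha$ contains an arc $\sigma^jJ$ in its interior. It follows that $H$ contains $T_{\sigma^jJ}$ for this $j$, and hence for all $j$. The two arcs chosen in $N(z_i)$ are consecutive, say $C_l$ and $C_{l+1}$. Let $Z=A_l\cup B_l\cup A_{l+1}$. Then $\varphi Z\subseteq N(z_i)$, so by (2), $\alpha Z\subseteq\sigma^jJ$ for some $j$. Thus $T_Z\le H$. The interiors of the arcs $\sigma^jZ$ cover the circle, and $H=T$ by Lemma \ref{lem:glue}(2).
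\end{proof}

\subsection{Redundant tuples}

We write $\sim$ for Nielsen equivalence. One may permute the entries of a tuple, and multiply an entry on either side by any element of the subgroup generated by the other entries, without changing its class.

\begin{proof}[Proof of Corollary \ref{cor:red}]
Two redundant generating $n$-tuples are equivalent to tuples $(g_1,\dots,g_{n-1},1)$ and $(h_1,\dots,h_{n-1},1)$ with $g_1,h_1\ne1$. By Theorem \ref{thm:spread}, there is $\beta$ with $\la g_1,\beta\ra=\la h_1,\beta\ra=G$. Then
$$(g_1,\dots,g_{n-1},1)\sim(g_1,\dots,g_{n-1},\beta)\sim(g_1,h_1,1,\dots,1,\beta)\sim(h_1,1,\dots,1,\beta).$$
The first two steps, applied to the second tuple, lead to $(h_1,1,\dots,1,\beta)$ as well.
\end{proof}

\section{Nielsen classes without short relations}\label{sec:girth}

In this section we prove Theorem \ref{thm:girth}. We start with a ping-pong action of $\Phi_n$ and alter one generator on a set which is reached only by words containing a certain long subword. Short words in a basis of $\Phi_n$ do not contain this subword, but the altered tuple generates $G$.

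\subsection{Bases of free groups}

Let $a_1,\dots,a_n$ be a basis of $\Phi_n$. A \emph{letter} is one of the $a_i$ or $\bar a_i=a_i^{-1}$. The \emph{Whitehead graph} $\Wh(v)$ of a reduced word $v$ has the $2n$ letters as vertices, and an edge $\{a^{-1},b\}$ for every two-letter subword $ab$ of $v$. We say that $v$ is \emph{full} if $\Wh(v)$ stays connected after the removal of any one vertex. If $v$ is full, then so are $v^{-1}$ and every reduced word containing $v$.

The following is a form of Whitehead's cut vertex lemma. The proof by foldings follows \cite{HW}; see \cite{KOOS} for a closely related statement.

\begin{Lemma}\label{lem:wh}
Every basis of $\Phi_n$ is conjugate to a basis $b_1,\dots,b_n$ in which no $b_i$ is full.
\end{Lemma}

\begin{proof}
Among the conjugate bases choose one of minimal total length. We may assume that not all the $b_i$ are letters. By minimality, the $2n$ words $b_i^{\pm1}$ do not all begin with the same letter. So in the wedge of $n$ loops labeled $b_1,\dots,b_n$, the edges leaving any vertex carry at least two distinct labels. Stallings foldings \cite{S} preserve this property and turn the wedge into the rose with petals $a_1,\dots,a_n$. The rank is $n$ at both ends of the process, so every folding identifies two distinct vertices.

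Let $\Theta$ be the graph to which the last folding is applied. It has two vertices. Let $S_1$ and $S_2$ be the sets of labels of the edges leaving them. If the folded edges have a common initial vertex and label $a$, then $S_1\cap S_2=\{a^{-1}\}$, and each $S_j$ contains another letter. Since $b_i$ labels a path in $\Theta$, every edge of $\Wh(b_i)$ has both ends in $S_1$ or both ends in $S_2$. Thus $\Wh(b_i)$ is disconnected after the removal of $a^{-1}$.
\end{proof}

\subsection{A ping-pong action}

We define a cyclic sequence of letters $\lambda_1,\dots,\lambda_N$. If $n$ is even, it is the concatenation of the quadruples $a_i,a_{i+1},\bar a_i,\bar a_{i+1}$ for $i=1,3,\dots,n-1$. If $n$ is odd, it is
$$a_1,\ a_3,\ \bar a_3,\ a_2,\ a_3,\ \bar a_1,\ \bar a_3,\ \bar a_2,$$
followed by the quadruples for $i=4,6,\dots,n-1$. Indices are taken modulo $N$. Let $i^*$ be the first index after $i$ with $\lambda_{i^*}=\lambda_i^{-1}$, and put $\theta(i)=i^*-1$. On a quadruple in positions $j+1,\dots,j+4$, the map $\theta$ acts by
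$$j+4\mapsto j+1\mapsto j+2\mapsto j+3\mapsto j.$$
For odd $n$ we also have $8\mapsto3\mapsto4\mapsto7\mapsto1\mapsto5\mapsto6\mapsto N$. So the $\theta$-cycle $i_1=N,i_2,\dots,i_q$ contains all the indices, except for $2$ when $n$ is odd. Let
$$w=\lambda_{i_1}\lambda_{i_2}\cdots\lambda_{i_q}.$$

The cyclically consecutive letters $\lambda_i\lambda_{\theta(i)}$ of $w$ give the pair $\{\lambda_{\theta(i)+1},\lambda_{\theta(i)}\}$. The two letters in such a pair are neither equal nor mutually inverse. Hence $w$ is cyclically reduced, and no power of $w$ has a subword $aa$ with $a$ a letter. For even $n$, the graph $\Wh(w^2)$ is a cycle through all the letters. For odd $n$, it consists of a cycle through all the letters except $a_2$, together with edges from $a_2$ to $a_3$ and to $\bar a_3$. Therefore $w^2$ is full. We denote the first letter $\lambda_N$ of $w$ by $x$, and its last letter $\bar a_1$ by $y$. Note that $x\ne y^{\pm1}$, and that each of $x^{\pm1}$, $y^{\pm1}$ occurs once among the $\lambda_i$.

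Next we choose elements of $G$, again denoted $a_1,\dots,a_n$, and pairwise disjoint non-empty sets $X_a\subseteq X$, indexed by the letters, such that
$$a(X\setminus X_{a^{-1}})=X_a\quad\text{for every letter }a.$$
If $G$ is vigorous, we take $2n$ disjoint clopen sets. We let $X_{\bar a_i}$ be one of them, let $a_i$ map its complement into another one, and let $X_{a_i}$ be the image.

If $G=T$, we cut the circle into half-open arcs $I_i=[p_{i-1},p_i)$, $i=1,\dots,N$, and let $X_a$ be the union of the $I_i$ with $\lambda_i=a$. The occurrences of $a$ and $a^{-1}$ among the $\lambda_i$ alternate. So we can choose the $a_i\in T$ such that every letter $a$ maps each component of $X\setminus X_{a^{-1}}$ onto the arc of $X_a$ which it contains. Then $\lambda_i(p_{\theta(i)})=p_i$ for all $i$, and so $w$ fixes $p_N$.

For a non-empty reduced word $v=v'a$, put $X_v=v'X_a=v(X\setminus X_{a^{-1}})$. If $v$ is a prefix of $u$, then $X_u\subseteq X_v$. If neither word is a prefix of the other, then $X_u\cap X_v=\emptyset$.

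Let $m=2\ell+1$ and put
$$U=X_{w^m}\cup X_{w^{-m}},\qquad Y=X_{yy},\qquad I=X_{x^{-1}}.$$
The sets $w^mY$ and $w^{-m}Y$ are proper subsets of $U$.

\begin{Lemma}\label{lem:t0}
Some $t_0\in G_U$ agrees with $w^{-2m}$ on $w^mY$. If $G=T$, then $I$ is an arc whose interior contains the closure of $x^{-1}Y$.
\end{Lemma}

\begin{proof}
If $G$ is vigorous, apply Lemma \ref{lem:ext} to the sets $w^mY$ and $X\setminus U$.

Let $G=T$. We have $X_{y^{-1}}=I_1$ and $X_x=I_N$. Hence $X_{w^m}=w^m[p_1,p_N)$ and $X_{w^{-m}}=w^{-m}[p_0,p_{N-1})$. As $w$ fixes $p_0=p_N$, the set $U$ is an arc. The letter $y$ maps $[p_1,p_N)$ onto the arc $X_y$, which is $I_3$ or $I_6$ and has its closure in $(p_1,p_N)$. So the closure of $Y=yX_y$ lies in the interior of $X_y$, and hence in both $(p_1,p_N)$ and $(p_0,p_{N-1})$. Therefore the closures of the arcs $w^{\pm m}Y$ lie in the interior of $U$, and $t_0$ exists. The last claim follows since $I=x^{-1}[p_0,p_{N-1})$.
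\end{proof}

\subsection{The generating tuple}

Let $f_1,f_2$ generate $G_I$. The sets $y^2I$ and $y^3I$ are disjoint subsets of $Y$. Put
$$\tau=(y^2f_1y^{-2})(y^3f_2y^{-3})\in G_Y,\qquad t=t_0\,w^m\tau w^{-m}\in G_U.$$
Define $\psi\colon\Phi_n\to G$ by $\psi(x)=tx$ and $\psi(a)=a$ for all letters $a\ne x^{\pm1}$.

\begin{Lemma}\label{lem:safe}
\begin{enumerate}
\item[(1)] Let $a$ be a letter and let $vaa$ be a reduced word with no subword $w^{\pm m}$. Then $\psi(v)$ agrees with $v$ on $X_{aa}$.
\item[(2)] If $v$ is a non-empty reduced word with no subword $w^{\pm2\ell}$, then $\psi(v)\ne1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $v'$ be a suffix of $v$, possibly empty. The word $v'aa$ is not a prefix of $w^{\pm m}$, because it contains $aa$, and it does not have $w^{\pm m}$ as a prefix. So $v'X_{aa}=X_{v'aa}$ is disjoint from $U$. Thus, when the letters of $v$ are applied one by one, the factors $t^{\pm1}$ have no effect.

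(2) Choose a letter $a$ different from the first letter of $v$ and from the inverse of its last letter. An occurrence of $w^{\pm m}$ in $vaa$ would use at most one of the last two letters, so $v$ would contain $w^{\pm2\ell}$. Hence (1) applies, and $\psi(v)X_{aa}=X_{vaa}$ is disjoint from $X_{aa}$.
\end{proof}

\begin{Lemma}\label{lem:onto}
The homomorphism $\psi$ is onto.
\end{Lemma}

\begin{proof}
Let $H=\psi(\Phi_n)$. Let $v$ be obtained from $w^m$ or from $w^{-m}$ by deleting the first letter. The word $vyy$ is reduced. An occurrence of $w^{\pm m}$ in it would have to be $vy$. Then the cyclic shift by one letter of $w$ or of $w^{-1}$ would equal $w^{\pm1}$. This is impossible, since $w$ is neither a power of a letter nor conjugate to its inverse. So Lemma \ref{lem:safe}(1) applies to $v$. The first letters of $w$ and $w^{-1}$ are $x$ and $y^{-1}$. Therefore, on $Y$ we have
$$\psi(w^m)=tw^m=w^{-m}\tau,\qquad\psi(w^{-m})=w^{-m}.$$
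It follows that $\psi(w^{2m})=\psi(w^{-m})^{-1}\psi(w^m)$ agrees with $\tau$ on $Y$. For $j=1,2$, the element $y^{-(j+1)}\psi(w^{2m})y^{j+1}\in H$ thus agrees with $f_j$ on $I$. These two elements generate a subgroup $H_0$ which preserves $I$ and induces the whole of $G_I$ on it.

Let $P=x^{-1}X_{y^{-2}}$ and $Q=x^{-1}Y$. These are disjoint subsets of $I$. The element $y^3$ maps $X\setminus X_{y^{-2}}$ onto $Y$, and $t$ fixes $X_{y^{-2}}$ and $Y$ pointwise. Hence
$$h=\psi(x^{-1}y^3x)=x^{-1}t^{-1}y^3tx$$
maps $X\setminus P$ onto $Q$. Choose $g\in H_0$ whose restriction to $I$ is non-trivial and supported in $Q$. Then $g$ fixes $P$ pointwise, so $hgh^{-1}$ is a non-trivial element of $H\cap G_I$. The group $H\cap G_I$ is normalized by $H_0$ and so is normal in $G_I$. Therefore $H$ contains $G_I'$, and with it $G_{h^{-1}I}'$.

We have $h^{-1}I\supseteq X\setminus P$. If $G$ is vigorous, then $I$ and $h^{-1}I$ intersect and cover $\C$, so $H=G$ by Proposition \ref{prop:vig}(2). If $G=T$, then $h$ maps the closure of $X\setminus I$ into the closure of $Q$, which lies in the interior of $I$ by Lemma \ref{lem:t0}. So the interiors of $I$ and $h^{-1}I$ cover the circle, and $H=T$ by Lemma \ref{lem:glue}(2).
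\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:girth}]
By Lemma \ref{lem:onto}, $(\psi(a_1),\dots,\psi(a_n))$ is a generating tuple. Every equivalent tuple has the form $(\psi(b_1),\dots,\psi(b_n))$ for a basis $b_1,\dots,b_n$ of $\Phi_n$. Conjugation does not change the relations of a tuple. So by Lemma \ref{lem:wh} we may assume that no $b_i$ contains $w^{\pm2}$.

Let $v\in\Phi_n$ be given by a non-empty reduced word of length at most $\ell$ in the $b_i$. Then $v\ne1$, and its reduced form in the $a_i$ is a concatenation of at most $\ell$ subwords of the words $b_i^{\pm1}$. If it contained $w^{\pm2\ell}$, then one of $\ell$ disjoint copies of $w^{\pm2}$ would lie inside one of these subwords, which is impossible. By Lemma \ref{lem:safe}(2), $\psi(v)\ne1$.

Since $G$ is not free, each Nielsen class has a shortest relation. Its length is invariant under automorphisms of $G$, and we have shown that it can be arbitrarily large. For a class containing a redundant tuple, this length is $1$.
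\end{proof}

\section{Nielsen equivalence in $F$}\label{sec:F}

In this section we prove Theorem \ref{thm:F}. Nielsen moves act transitively on the generating $n$-tuples of $\mathbb Z^2$. Hence every generating tuple of $F$ is equivalent to a \emph{normalized} one, i.e., to a tuple $(g_1,\dots,g_n)$ with $\ab(g_1)=(1,0)$, $\ab(g_2)=(0,1)$ and $g_3,\dots,g_n\in F'$.

\begin{Lemma}\label{lem:nofix}
Let $n\ge3$, let $(g_1,\dots,g_n)$ be a normalized generating tuple and let $e=g_n$. For all sufficiently large $k$, the group $\la g_1e^k,g_2e^{-k},g_3,\dots,g_{n-1}\ra$ has no fixed point in $(0,1)$.
\end{Lemma}

\begin{proof}
Assume that there is a fixed point $\xi_k\in(0,1)$ for infinitely many $k$. It is moved by $e$, as otherwise it would be fixed by $F$. Passing to a subsequence, we may assume that the $\xi_k$ converge to a point $\xi$ and lie in a single component $(p,q)$ of the set of points moved by $e$. Here $p$ and $q$ need not be dyadic. We assume that $e(t)>t$ on $(p,q)$. In the other case the roles of $g_1$ and $g_2$ are exchanged. We have
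$$g_1^{-1}(\xi_k)=e^k(\xi_k)<q,\qquad g_2^{-1}(\xi_k)=e^{-k}(\xi_k)>p,$$
so that $g_2(p)<\xi_k<g_1(q)$.

If $p<\xi<q$, then $e^k(\xi_k)\to q$ and $e^{-k}(\xi_k)\to p$. This gives $g_1(q)=\xi=g_2(p)$, a contradiction. If $\xi=p$, then $e^{-k}(\xi_k)\to p$, so $g_2(p)=p$. On a right neighborhood of $p$, the maps $g_2^{-1}$ and $e^{-1}$ are linear, with slopes $\lambda$ and $\mu<1$ respectively. Then $\lambda=\mu^k$ for infinitely many $k$, which is absurd. The case $\xi=q$ is symmetric.
\end{proof}

\begin{Proposition}\label{prop:red}
For $n\ge3$, every generating $n$-tuple of $F$ is equivalent to a redundant one.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:nofix}, we may assume that the tuple $(g_1,\dots,g_n)$ is normalized and that $K=\la g_1,\dots,g_{n-1}\ra$ has no fixed point in $(0,1)$. The element $g_2$ is the identity on $[0,\eps]$ for some dyadic $\eps>0$. Since $g_n\in F'$, we can conjugate it by an element of $K$ and assume that it is supported in $[0,\eps]$.

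Now replace $g_2$ by $g_2g_n$, and let $H=\la g_1,g_2g_n,g_3,\dots,g_{n-1}\ra$. The elements $g_n$ and $g_2$ are supported in $[0,\eps]$ and $[\eps,1]$, so both lie in $\Cl(H)$. Hence $\Cl(H)=F$. Also $HF'=F$. By Theorem \ref{thm:golan}(2), $H=F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F}]
Let $(a,b)$ and $(\tilde a,\tilde b)$ be normalized generating pairs. Choose a power of two $\eps\le\frac14$ such that $a(t)=\tilde a(t)=2t$ on $[0,\eps]$. Let $c_0\in F_{[\eps/2,1]}$ have no fixed point in $(\frac\eps2,1)$ and satisfy $\ab(c_0)=(0,1)$. Put $c=c_0d_\eps$. By Lemma \ref{lem:d} and Theorem \ref{thm:golan}(2), $\la a,c\ra=\la\tilde a,c\ra=F$. Therefore
$$(a,b,1)\sim(a,b,c)\sim(a,\tilde a,c)\sim(\tilde b,\tilde a,c)\sim(\tilde a,\tilde b,1).$$
By Proposition \ref{prop:red} and induction, every generating $n$-tuple with $n\ge3$ is equivalent to a normalized generating pair followed by trivial entries. This proves the first assertion.

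For the second, let $\delta>0$ be dyadic and so small that $c$ is the identity on $[0,4\delta]$. Let $e_j\in F_{[\delta/2,\delta]}$ be an element whose set of non-fixed points has $j$ components, and let $c_j=ce_j$. As above, $\la a,c_j\ra=F$. The commutator $ac_ja^{-1}c_j^{-1}$ agrees with $e_j^{-1}$ on $[\frac\delta2,\delta]$, so its set of non-fixed points has at least $j$ components. By a classical result of Nielsen (see \cite[Section 6]{L}), the commutators of equivalent pairs are conjugate up to inversion. Thus the pairs $(a,c_j)$ lie in infinitely many classes.
\end{proof}

\section{Open problems}\label{sec:open}

The element $\sigma$ constructed for $T$ has infinite order, whereas the one constructed for vigorous groups has finite order.

\begin{Problem}
In Theorem \ref{thm:spread} for $G=T$, can $\sigma$ be chosen of finite order?
\end{Problem}

By Corollary \ref{cor:red}, two generating $n$-tuples of $T$ or of $V$ become equivalent after one trivial entry is appended to each. By Theorem \ref{thm:girth}, this step cannot be omitted.

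\begin{Problem}
Is there an algorithm which decides whether two given generating $n$-tuples of $T$, or of $V$, are Nielsen equivalent? Is there one for generating pairs of $F$?
\end{Problem}

\end{document}
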